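# Optimal unsupervised tagging in the metric space of jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaertner and Reiten tagged top jets without labels, with about 91% accuracy, using the geometry induced by the energy mover's distance (EMD). We study this problem in an angular-ordered parton shower. We first compute the probability of an EMD ball about a typical jet in the double-logarithmic limit. This yields a closed-form ceiling on the accuracy of density-based tagging with DBSCAN, valid for every choice of its parameters and tending to 50% at large boost. We then construct a tagger that compares an unlabeled sample with magnified copies of its own subjets. It uses no simulation, top mass, class fractions or tuned parameters. We prove, with a finite-sample bound, that its error converges to the Bayes error, the least attainable by any tagger, supervised or not. All results are analytic, and no benchmark accuracy is claimed.

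## I. Introduction

The most accurate jet taggers are trained on simulated jets of known origin. Collider data carry no such labels, so it matters how much of this accuracy can be recovered without them.

The EMD [1] turns a sample of jets into a metric space. Gaertner and Reiten [2] observed that QCD jets fill this space more densely than top jets. On a balanced sample they obtained an $F_1$ score of 0.900 with DBSCAN and an accuracy of 0.911 with Ricci flow, against 0.938 for the best supervised network in their comparison. Neither method comes with a guarantee.

Label-free methods with optimality guarantees do exist, but they need further input. Classification without labels and jet topics [3], and their recent multiclass extensions [4], require several samples of different composition. Other methods interpolate from the sidebands of a resonance [5] or assume that groups of observables are independent [6]. Mixture fits to a single sample assume a statistical model for chosen features [7].

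The goal of this work is to reach the Bayes error on the full energy flow from one unlabeled sample of single jets. QCD radiation is self-similar, while a decay takes place at a definite angle. A sufficiently narrow subjet, once magnified, is therefore a QCD jet, even if it came from a top jet. The sample thus contains its own background template.

Several ingredients have precedents. Data-driven substructure templates appear in [8], the use of the softer branch as a gluon-rich sample in [9], and self-supervised pretraining across scales in [10]. Learning from a background sample and a contaminated sample is treated in [11], and our partition of the metric space is that of Györfi and Weiss [12]. To our knowledge, the template construction and its optimality, the ball law, and the DBSCAN ceiling are new.

In Sec. II we define the shower and compute the local geometry of its jets. In Sec. III we derive the ceiling for DBSCAN. In Sec. IV we construct the new tagger, prove that it is optimal, and show that it exceeds the ceiling at equal sample size. Sec. V compares the methods and states the limits of the results.

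## II. The EMD landscape of a parton shower

### A. QCD and top jets

We measure angles in units of the jet radius. A jet $J$ is a probability measure on the unit disc with its centroid at the origin, and the EMD is the 1-Wasserstein distance. We write $B_\epsilon(J)$ for a closed ball. The girth of a jet is $\tau(J)=\mathrm{EMD}(J,\delta_0)$.

We use a fixed-coupling collinear shower of the kind that describes subjets at leading logarithmic accuracy [13]. A parton has a flavor $f\in\{q,g\}$, a momentum fraction $w$, a position $\mathbf v$ and a radius $r$. The first parton has $w=r=1$ and $\mathbf v=0$. As $\theta$ decreases from $r/2$, a parton splits at the rate

$$
\frac{\alpha_s}{\pi}P_{f\to f_1f_2}(z)\,dz\,\frac{d\theta}{\theta}\,\frac{d\phi}{2\pi},\qquad 0<z_c\le z\le\tfrac12 .\tag{1}
$$

Here $f_1$ is the softer daughter, $C_q=C_F=4/3$, $C_g=C_A=3$, and

$$
\begin{aligned}
P_{q\to gq}&=C_F\frac{1+(1-z)^2}{z}, & P_{g\to gg}&=2C_A\Big[\frac1{z(1-z)}-2+z(1-z)\Big],\\
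P_{q\to qg}&=C_F\frac{1+z^2}{1-z}, & P_{g\to q\bar q}&=n_f\,[z^2+(1-z)^2].
\end{aligned}
$$

The daughters carry fractions $wz$ and $w(1-z)$. They sit at $\mathbf v+(1-z)\theta\mathbf n$ and $\mathbf v-z\theta\mathbf n$, where $\mathbf n=(\cos\phi,\sin\phi)$. Each has radius $\theta/8$, and they shower independently. Momentum and centroid are conserved, and all descendants of a parton stay in its disc, so the shower converges in the EMD. We call the law of the limit $Q_f$.

Let $\Gamma_f$ be the total rate per unit $\ln\theta$. With $h=1/[z(1-z)]\ge4$, the quark kernels sum to $8h/3-4$, while $P_{g\to gg}>6h-12$. Hence $\Gamma_g>\Gamma_q$.

A top jet has a decay angle $\theta_{\rm cd}\le1$, proportional to $m_t/p_T$. The top radiates gluons with the kernel $P_{q\to gq}$ at angles above $8\theta_{\rm cd}$. It then decays to three quarks with relative momentum fractions $\zeta_k$ and offsets $\theta_{\rm cd}\mathbf d_k$, where $\sum\zeta_k\mathbf d_k=0$. Each quark showers with radius $c\theta_{\rm cd}/8$. We assume that the decay is contained and resolved, meaning that for a constant $c>0$

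$$
|\mathbf d_k|\le\tfrac12,\qquad |\mathbf d_k-\mathbf d_l|\ge c,\qquad \zeta_k\ge c .
$$

Its distribution is otherwise arbitrary. Writing $T$ for the law of top jets, the data are independent draws from

$$
P=(1-\nu)Q+\nu T,\qquad Q=\xi_0Q_q+(1-\xi_0)Q_g,
$$

with $\nu\in(0,1)$ and $\xi_0\in[0,1]$ unknown.

The factors 2 and 8 above do not affect leading logarithms, but they make the shower tree observable. Sibling discs are at least three times as far apart as they are wide. The Cambridge/Aachen (C/A) algorithm [14], which repeatedly merges the closest pair into its centroid, therefore completes each parton before merging across its parent's splitting. On a sufficiently fine pixelization of $J$, it returns the shower splittings down to any desired angle.

### B. The double-logarithmic limit

For the rest of this section and in Sec. III we take

$$
L=\ln\frac1{\theta_{\rm cd}}\to\infty,\qquad \lambda=\frac{\alpha_sC_F}{\pi}L^2\ \text{fixed},\qquad z_c=e^{-bL},\tag{2}
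$$

with $b\ge1$, $c$, $\nu$ and $\xi_0$ fixed. For a splitting $i$ whose parent has fraction $w_i$, set $k_i=w_iz_i\theta_i$. Define coordinates by $z_i=e^{-x_iL}$, $\theta_i=e^{-y_iL}$ and $k_i=e^{-u_iL}$.

In these coordinates the $1/z$ pole of Eq. (1) has constant intensity $2\lambda(C_f/C_F)\,dx\,dy$. The other terms have rate $O(1/L)$ per unit $y$, and the factors $2$, $8$, $1-z$ and $\zeta_k$ shift coordinates by $O(1/L)$. The splittings with $y\le Y$ thus have bounded mean number. They converge in law to the usual cascade of soft gluons, including all secondary emissions.

Define

$$
S_\ell(J)=3\sum_i(\ell-u_i)_+,\qquad S^+_\ell(J)=S_\ell(J)+6(\ell-1)_+ ,
$$

where the sum runs over shower splittings and $(\cdot)_+$ is the positive part. Let $S^f_\ell$ be the limit in law of $S_\ell$ for flavor $f$, and $S^T_\ell$ that of $S^+_\ell$ for top jets. These variables are continuous and nondecreasing in $\ell$. The law of $S^f_\ell$ has no atom except at zero, and $S^g_\ell$ stochastically dominates $S^q_\ell$.

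The top and one of its decay quarks together radiate as a single quark. The other two quarks start radiating at $y=1$. Hence, with independent terms,

$$
S^T_\ell\overset{d}=S^q_\ell+\sum_{j=1}^2\big[3(\ell-1)+S^{q,j}_{\ell-1}\big]\qquad(\ell>1),\tag{3}
$$

while $S^T_\ell\overset d=S^q_\ell$ for $\ell\le1$.

Jensen's inequality gives $\tau\ge\max_i k_i$. Undoing the splittings one at a time gives $\tau\le2\sum_{y_i\le Y}k_i+2e^{-YL}$, plus $\theta_{\rm cd}$ for a top jet. Therefore

$$
Q_f(\tau\le e^{-\ell L})\to\Pr(S^f_\ell=0)=e^{-2\lambda(C_f/C_F)A(\ell)},\tag{4}
$$

where $A(\ell)$ is the area of $\{0\le x\le b,\ y\ge0,\ x+y\le\ell\}$. For $\ell<1$, top jets obey Eq. (4) with $f=q$.

### C. The probability of a ball

Below, $o_P(1)$ denotes a quantity that tends to zero in probability.

**Theorem 1.** *Fix $\ell>0$ and let $\epsilon$ be a constant multiple of $e^{-\ell L}$. In the limit (2),*

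$$
-L^{-1}\ln P(B_\epsilon(J))\ \begin{cases}=S_\ell(J)+o_P(1),&J\sim Q,\\[2pt] \le S^+_\ell(J)+o_P(1),&J\sim T.\end{cases}
$$

*Proof.* Fix $Y>\max(\ell,1)$ and undo all splittings with $y>Y$. This moves each jet by at most $2e^{-YL}=o(\epsilon)$. At arbitrarily small cost in probability, we restrict to jets with at most $n$ remaining splittings.

A *box* specifies the class (QCD or top), the shape of the tree including which daughters are softer, and a bin of width $\eta$ for each $x_i$ and $y_i$. The number of boxes is independent of $L$. Within a box, each $u_i$ is fixed up to $O(\eta)$, with constants depending on $n$. We send $L\to\infty$, then $\eta\to0$, then $n\to\infty$.

*Lower bound on the probability.* Changing $\theta_i\mathbf n_i$ displaces the two daughter subtrees, at a cost of at most $2k_i(|d\ln\theta_i|+|d\phi_i|)$. Changing $z_i$ shifts both subtrees by $\theta_i|dz_i|$ and transfers momentum $w_i|dz_i|$ over a distance of at most $2\theta_i$. This costs at most $3k_i|d\ln z_i|$. The allowed parameters form a convex set in $(\ln z,\ln\theta,\phi)$, so these bounds can be integrated along straight lines. A top decay adds six bounded parameters $\zeta_1,\zeta_2,\mathbf d_1,\mathbf d_2$, with Lipschitz constant $O(\theta_{\rm cd})$.

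Take a grid with spacing of order $\epsilon/\max_{\rm box}k_i$ in the three parameters of splitting $i$, and $\epsilon/\theta_{\rm cd}$ in those of the decay. It divides the box into

$$
m\le e^{L[S_\ell+O(\eta)]}\tag{5}
$$

sets of diameter at most $\epsilon$, with $S_\ell^+$ in place of $S_\ell$ for top jets. The sets of probability below $e^{-\eta L}/m$ have total probability at most $e^{-\eta L}$. Every jet in the other sets has $P(B_\epsilon(J))\ge e^{-\eta L}/m$.

*Upper bound on the probability.* Consider a QCD box $K$ whose $x$ bins lie above $2\eta$ and whose $y$ bins are pairwise separated by at least $\eta$. The other boxes have limiting probability that vanishes with $\eta$.

Take two jets in $K$ and a splitting of their common tree. Normalize and center the two subjets descending from its parent, and let $D$ be their EMD. Define $D_s$ and $D_h$ in the same way for the softer and harder daughters. With primes marking the second jet, we claim

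$$
\theta|z-z'|+z|\theta\mathbf n-\theta'\mathbf n'|+zD_s+(1-z)D_h\le Ce^{2\eta L}D .\tag{6}
$$

By the choice of $K$, both hard daughters are supported within $o(\theta)$ of the origin. The soft daughters are supported within $o(\theta)$ of $\theta\mathbf n$ and $\theta'\mathbf n'$.

Suppose first that $|\theta\mathbf n-\theta'\mathbf n'|>\theta/10$. Then the first soft daughter must move at least $\theta/11$, so $D\ge z\theta/11$. We also have $z'\le e^{\eta L}z$, $\theta'\le e^{\eta L}\theta$, $D_s\le\theta$ and $D_h\le D+3z\theta+3z'\theta'$. Together these give Eq. (6).

Otherwise, both soft daughters lie in the disc of radius $\theta/8$ about $\theta\mathbf n$, and both hard daughters in the equal disc about the origin. An optimal plan moves momentum $\kappa\le4D/(3\theta)$ between these discs, and $|z-z'|\le\kappa$. Take the part of the plan inside the soft disc and divide it by $\bar z=\max(z,z')$. It extends to a coupling of the normalized soft daughters by moving at most $\kappa/\bar z$ over a distance of at most $\theta/4$. Their EMD is therefore at most $4D/(3z)$. Likewise, that of the hard daughters is at most $4D/[3(1-z)]$. Centroids differ by no more than the EMD, so centering at most doubles these bounds. Since $\theta\mathbf n$ is the difference of the daughters' centroids, Eq. (6) follows.

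Now iterate Eq. (6) from the root. Two jets of $K$ in a common $\epsilon$-ball satisfy, for every $i$,

$$
\frac{|z_i-z_i'|}{z_i}+\frac{|\theta_i\mathbf n_i-\theta_i'\mathbf n_i'|}{\theta_i}\le e^{O(\eta)L}\,\frac{\epsilon}{k_i}.
$$

By Eq. (1), the joint density of the variables $(\ln z_i,\ln\theta_i,\phi_i)$ is bounded, and each ranges over an interval of length $O(L)$. Hence $Q(K\cap B_\epsilon(J_0))\le e^{-L[S_\ell-O(\eta)]}$ for every center $J_0$. By the symmetry of the metric,

$$
\int_K P(B_\epsilon(J))\,Q(dJ)=\int Q(K\cap B_\epsilon(J_0))\,P(dJ_0)\le e^{-L[S_\ell-O(\eta)]}.
$$

Markov's inequality completes the proof. ∎

The local dimension at a QCD jet, $\partial S_\ell/\partial\ell$, is thus three times its Lund multiplicity [15], the number of splittings with $k_i>\epsilon$. It stays of order one in the limit (2). By contrast, the correlation dimension calculated in [16] is of order $\alpha_sL\to0$, because close pairs are dominated by jets with no resolved emission.

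## III. The limit of density-based clustering

### A. DBSCAN as a tagger

DBSCAN [17] takes parameters $(\epsilon,\mu)$. A jet is *core* if its $\epsilon$-ball contains at least $\mu$ jets of the sample, counting itself. It is *noise* if no core jet lies within $\epsilon$ of it. Ref. [2] tags the noise as top. Let $e_T$ and $e_Q$ be the fractions of top and QCD jets so tagged. The balanced accuracy is $(1+e_T-e_Q)/2$.

Theorem 1 shows the weakness of this rule: a top decay lowers the density no more than two ordinary gluons do. A related bias toward complex jets is known for autoencoders [18].

### B. A ceiling for top tagging

Define

$$
\Delta(\lambda)=\max_{j\ge0}\,(p_j+p_{j+1}),\qquad p_j=e^{-\lambda}\lambda^j/j!\,.
$$

**Theorem 2.** *Take the limit (2) with sample size $N\to\infty$ and $N\le e^{\beta L}$, for any fixed $\beta$. Then*

$$
\sup_{\epsilon,\mu}\ \frac{1+e_T-e_Q}{2}\le\frac{1+\Delta(\lambda)}2+o_P(1).
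$$

The supremum allows the parameters to be tuned on the true labels. The ceiling is 86.8% at $\lambda=1$ and 77.1% at $\lambda=2$. It tends to 50% at large $\lambda$, since $\Delta\sim\sqrt{2/(\pi\lambda)}$.

*Proof.* We may assume $2\le\mu\le N$ and $\epsilon<2$, since otherwise all jets receive the same tag. Let $e^{-L\hat S_\ell(J)}$ be the fraction of the other $N-1$ jets lying within $e^{-\ell L}$ of $J$, and put $s_{\max}=L^{-1}\ln(N-1)$.

Given $J$, the neighbor count is binomial. Theorem 1 and the inequalities of Markov and Chebyshev then give

$$
\hat S_\ell\ge S_\ell-o_P(1)\ \ \text{(QCD)},\qquad \min(\hat S_\ell,s_{\max})\le S^+_\ell+o_P(1)\ \ \text{(top)}.\tag{7}
$$

So the fraction of jets violating Eq. (7) by any fixed margin tends to zero in probability. The empirical laws of $S_\ell$ and $S_\ell^+$, and the empirical versions of Eq. (4), also converge in probability.

Every sequence of values of $L$ has a subsequence on which these limits hold almost surely for all rational $\ell$ and rational margins. Fix such an outcome and any sequence of parameters. Along a further subsequence,

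$$
L^{-1}\ln\frac1\epsilon\to\ell\in[0,\infty],\qquad L^{-1}\ln\frac{N-1}{\mu-1}\to s\in[0,\beta].
$$

It suffices to prove $\limsup(e_T-e_Q)\le\Delta$ there. Note that the second quantity never exceeds $s_{\max}$.

A noise jet is not core, and a jet whose $2\epsilon$-ball contains fewer than $\mu$ jets is noise. Apply Eq. (7) at rational values above and below $\ell$, and let them approach $\ell$. This gives

$$
\limsup e_T\le\Pr(S^T_\ell\ge s),\qquad \liminf e_Q\ge\Pr(S^q_\ell>s).\tag{8}
$$

If $\ell=\infty$, the second bound gives $e_Q\to1$. For finite $\ell$ there are three cases.

*Case $s>0$.* The law of $S_\ell^q$ has no atom at $s$, so the two bounds in Eq. (8) coincide for $\ell\le1$. For $\ell>1$, write

$$
S^q_\ell=G_1+\dots+G_n+H .
$$

Here $n\sim\mathrm{Poisson}(\lambda)$ counts the primary gluons with $u\le1$. The $G_j$ are the independent, identically distributed contributions of these gluons and their descendants, and $H$ is the independent remainder.

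A gluon at $u\le1$ contributes $3(\ell-u)+S^g_{\ell-u}$, which stochastically dominates either bracket in Eq. (3). Thus $S^T_\ell$ is dominated by $G_1+\dots+G_{n+2}+H$. The function $\Phi(j)=\Pr(G_1+\dots+G_j+H\ge s)$ is nondecreasing with values in $[0,1]$. With $p_{-1}=0$,

$$
\limsup(e_T-e_Q)\le\mathbb E[\Phi(n+2)-\Phi(n)]=\sum_{j\ge0}[\Phi(j+1)-\Phi(j)](p_{j-1}+p_j)\le\Delta .
$$

*Case $s=0$, $\ell\ge1$.* Eqs. (4) and (8) give $\liminf e_Q\ge1-e^{-\lambda}\ge1-\Delta$.

*Case $s=0$, $\ell<1$.* Call a jet quiet if $\tau\le\epsilon/2$. By Eq. (4), only $o(N)$ jets have $\epsilon/2<\tau\le5\epsilon/2$. By Eqs. (4) and (7), all but $o(N)$ of the non-quiet QCD jets are noise. If all quiet jets are noise as well, then $e_Q\to1$.

Otherwise some quiet jet lies in the ball of a core jet. That ball contains at least $\mu$ jets, all with $\tau\le5\epsilon/2$. If there are fewer than $\mu$ quiet jets, it must contain all but $o(N)$ of them. If there are at least $\mu$, all of them are core. Either way, only $o(N)$ quiet jets are noise, so

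$$
\limsup e_T\le\Pr(S^q_\ell>0)\le\liminf e_Q .\qquad∎
$$

## IV. Tagging by magnification

### A. Overview and construction

We now return to arbitrary fixed $\alpha_s$, $z_c$ and $\theta_{\rm cd}$. The tagger takes $M+N$ unlabeled jets and an angle $\theta_*$, and proceeds in four steps.

1. **Partition.** Set aside $M$ jets as landmarks. Assign each point of the metric space to its nearest landmark in the EMD, breaking ties by index. This defines $M$ cells $V$.

2. **Magnify.** Recluster each remaining jet with C/A at radius $\theta_*$. Take the hardest subjet and undo its last merging, whose angle is $\theta$. Normalize and center the two daughters, and dilate each by $8/\theta$. Let $R_1$ and $R_2$ be the laws of the harder and softer magnified daughters. Hats will denote empirical laws.

3. **Fit.** Let $F,F_1,F_2$ be the cumulative girth distributions under $P,R_1,R_2$, and let $\|\cdot\|$ be the supremum norm on $[0,\theta_*^2]$. Choose $\hat a\in\mathbb R^2$ to minimize $\|\hat F-a_1\hat F_1-a_2\hat F_2\|$.

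4. **Tag.** Put $\hat W=\hat a_1\hat R_1+\hat a_2\hat R_2$. Tag a jet in the cell $V$ as top if $\hat P(V)>2\hat W(V)$.

The measure $\hat W$ estimates the QCD part of the data, $W=(1-\nu)Q$. Two templates are needed because subjets and full jets have different quark fractions.

### B. Unsupervised extraction of the background

Write $|a|=|a_1|+|a_2|$. The conditioning of the fit is measured by

$$
\sigma=\min_{|a|=1}\|a_1F_1+a_2F_2\|\le1,
$$

which can be estimated without labels.

**Lemma.** *Let $\theta_*<c\theta_{\rm cd}$. Then:*

*(i) $W=a^*_1R_1+a^*_2R_2$ exactly, for some $a^*\in\mathbb R^2$;*

*(ii) every top jet has $\tau>\theta_*^2$;*

*(iii) $|a^*|$ and $1/\sigma$ are at most $C\theta_*^{-C}$, where $C$ does not depend on $\theta_*$.*

*Proof.* (i) The decay quarks are more than $\theta_*$ apart, so every subjet found in step 2 descends from a single quark or gluon. The choice of the hardest subjet depends only on the decay and on splittings at angles of at least $\theta_*$.

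Condition on this history and on the next splitting of the chosen parton. Its daughters then start fresh showers of radius $\theta/8$. Eq. (1) is invariant under dilation and independent of $w$ and $\mathbf v$. A magnified daughter of flavor $f$ therefore has law $Q_f$, whatever the class of the original jet. Thus

$$
R_k=\xi_kQ_q+(1-\xi_k)Q_g .
$$

A gluon parent contributes equally to $\xi_1$ and $\xi_2$. If $p_q$ is the probability that the parent is a quark, then

$$
\xi_1-\xi_2=p_q\,\frac{\alpha_s}{\pi\Gamma_q}\int_{z_c}^{1/2}\big[P_{q\to gq}(z)-P_{q\to qg}(z)\big]\,dz .\tag{9}
$$

The integrand is positive for $z<1/2$. Top jets with no shower splitting above $\theta_*$ give $p_q\ge\nu\theta_*^{4\Gamma_q}$. Hence $\xi_1>\xi_2$, and (i) holds with

$$
a^*=\frac{1-\nu}{\xi_1-\xi_2}\,(\xi_0-\xi_2,\ \xi_1-\xi_0),\qquad |a^*|\le\frac2{\xi_1-\xi_2}.\tag{10}
$$

(ii) After $n$ emissions, the top has $w\ge2^{-n}$ and a radius between $\theta_{\rm cd}$ and $16^{-n}$. So $w\ge\theta_{\rm cd}$ at the decay. Jensen's inequality, applied to two decay quarks at positions $\mathbf v_1,\mathbf v_2$, gives

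$$
\tau\ge wc\,(|\mathbf v_1|+|\mathbf v_2|)\ge wc^2\theta_{\rm cd}>\theta_*^2 .
$$

(iii) Eqs. (9) and (10) give the bound on $|a^*|$. For $\sigma$, let $F_q,F_g$ be the girth distributions of the pure flavors. Inverting a $2\times2$ matrix with entries in $[0,1]$ shows that, for any $\rho'<\rho\le\theta_*^2$,

$$
\sigma\ge\tfrac14(\xi_1-\xi_2)\,\big|F_q(\rho')F_g(\rho)-F_q(\rho)F_g(\rho')\big| .\tag{11}
$$

A QCD jet whose first splitting has angle $\theta$ satisfies $z_c\theta\le\tau\le2\theta$. Also $\Pr(\theta\le\rho)=(2\rho)^{\Gamma_f}$ for $\rho\le1/2$. Therefore

$$
\rho^{\Gamma_f}\le F_f(\rho)\le(2\rho/z_c)^{\Gamma_f}.
$$

Take $\rho=\theta_*^2$ and $\rho'=\kappa\rho$. The determinant in Eq. (11) is then at least

$$
\rho^{\Gamma_q+\Gamma_g}\big[\kappa^{\Gamma_q}-(2/z_c)^{\Gamma_q+\Gamma_g}\kappa^{\Gamma_g}\big].
$$

Since $\Gamma_g>\Gamma_q$, the bracket is positive for a small constant $\kappa$. ∎

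### C. Top-tagging results from magnification

Let $\mathcal E$ be the probability that the tagger mislabels a new jet drawn from $P$. Let $\mathcal E_*$ be the Bayes error, and $\mathcal E_M$ the least error of any rule that is constant on the cells. To allow for imperfect templates, define

$$
\delta(a)=\max\Big\{\|F-a_1F_1-a_2F_2\|,\ \sum_V|W(V)-a_1R_1(V)-a_2R_2(V)|\Big\}.
$$

The Lemma gives $\delta(a^*)=0$. The next bound holds for arbitrary laws $Q,T,R_1,R_2$.

**Theorem 3.** *Fix the landmarks, $a\in\mathbb R^2$ and $0<t\le\sigma/2$. With probability at least $1-9e^{-2Nt^2}$,*

$$
|\hat a-a|\le\frac{4[\delta(a)+(1+|a|)t]}{\sigma},\tag{12}
$$

$$
\mathcal E\le\mathcal E_M+(1+2|a|)\sqrt{\frac MN}+\frac{10\,\delta(a)+12(1+|a|)t}{\sigma}.\tag{13}
$$

*Proof.* By the Dvoretzky–Kiefer–Wolfowitz inequality [19], each of the three empirical girth distributions is uniformly within $t$ of its mean, except with probability $2e^{-2Nt^2}$.

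For each of the three empirical laws, consider the sum over cells of its absolute errors. Its mean is at most $\sqrt{M/N}$ by Cauchy–Schwarz, and replacing one jet changes it by at most $2/N$. By the bounded-differences inequality [20], it exceeds $\sqrt{M/N}+2t$ with probability at most $e^{-2Nt^2}$. We exclude all six events by a union bound, which needs no independence between the three samples.

The empirical residual of the fit at $a$ is at most $\delta+(1+|a|)t$, and the residual at $\hat a$ is no larger. Subtracting them gives

$$
(\sigma-t)|\hat a-a|\le2[\delta+(1+|a|)t],
$$

which implies Eq. (12).

Tagging a cell as top costs $W(V)$, and tagging it as QCD costs $P(V)-W(V)$. The worse choice costs an extra $|(P-2W)(V)|$. It is made only if the estimation error in $(P-2W)(V)$ is at least that large. Hence

$$
\begin{aligned}
\mathcal E-\mathcal E_M&\le\sum_V\big|(\hat P-P)(V)-2(\hat W-W)(V)\big|\\
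&\le(1+2|a|)\big(\sqrt{M/N}+2t\big)+2|\hat a-a|+2\delta .
\end{aligned}
$$

Inserting Eq. (12) and using $\sigma\le1$ gives Eq. (13). ∎

Our main result follows.

**Theorem 4.** *Set $M=\lceil\sqrt N\rceil$ and $\theta_*=1/\ln N$. For every coupling, decay angle, decay distribution and class composition allowed in Sec. II A, almost surely*

$$
\mathcal E\to\mathcal E_*,\qquad 1-\hat a_1-\hat a_2\to\nu\qquad(N\to\infty).
$$

*Proof.* The Lemma applies for all large $N$. It gives $\delta(a^*)=0$ and bounds $|a^*|$ and $1/\sigma$ by powers of $\ln N$. Apply Theorem 3 with $t=\sqrt{(\ln N)/N}$. The failure probabilities $9/N^2$ are summable, so almost surely $\mathcal E-\mathcal E_M\to0$ and $\hat a-a^*\to0$. Since $a_1^*+a_2^*=1-\nu$, the second claim follows.

Györfi and Weiss [12] prove the following for any distribution on a separable metric space. The majority vote of $n$ labeled points in the cells of $M$ independent landmarks has error converging almost surely to $\mathcal E_*$, provided $M\to\infty$ and $M/n\to0$. Our space is compact and hence separable. Their rule is constant on cells, so its error is at least $\mathcal E_M\ge\mathcal E_*$. Thus $\mathcal E_M\to\mathcal E_*$. ∎

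We can also compare with DBSCAN at equal sample size.

**Corollary.** *Take the limit (2) with $\nu=1/2$ and $\theta_*=c\theta_{\rm cd}/2$. For every $\gamma>0$ there is a $\beta$ such that, with $M=\lceil e^{\beta L}\rceil$ and $N=M^2$, the following holds with probability tending to one. The magnification tagger has accuracy at least $1-\gamma$. On the same sample, DBSCAN has balanced accuracy at most $[1+\Delta(\lambda)]/2+\gamma$ for all $(\epsilon,\mu)$.*

*Proof.* The statement about DBSCAN is Theorem 2.

With probability tending to one, all splittings above the angle $\theta_{\rm cd}^2$ are gluon emissions with total momentum fraction $o(1)$. The hardest subjet of a top jet is then a quark, so Eq. (9) gives $\xi_1-\xi_2\ge\nu-o(1)$. By Eq. (4), the determinant in Eq. (11) has a nonzero limit at $\rho=e^{-3L}$, $\rho'=e^{-4L}$. So $|a^*|$ and $1/\sigma$ stay bounded, and Theorem 3 gives $\mathcal E\le\mathcal E_M+o_P(1)$.

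Call a QCD jet typical if a fraction $1-c/4$ of its momentum lies within $2\theta_{\rm cd}^2$ of one point. Call a top jet typical if each decay quark carries at least $c/2$ of the jet momentum. Both events have probability tending to one. To turn a typical top jet into a typical QCD jet, at least $c/4$ of the momentum must travel at least $c\theta_{\rm cd}/4$. Their EMD is therefore at least $c^2\theta_{\rm cd}/16$.

By Eq. (5) with $\ell=2$, all but $\gamma/2$ of $P$ is covered by $e^{\beta'L}$ sets of diameter at most $\theta_{\rm cd}^2$, for some $\beta'$. Since $p(1-p)^M\le1/M$, the sets containing no landmark have expected total probability at most $e^{\beta'L}/M$. This vanishes for $\beta>\beta'$.

Two jets from the remaining sets that share a cell are within $2\theta_{\rm cd}^2$ of each other. If both are typical, they have the same class. Hence $\mathcal E_M\le\gamma/2+o_P(1)$. ∎

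### D. Running coupling

Scale invariance can be dropped if unlabeled jets of higher transverse momentum are also available. Let the rates in Eq. (1) depend on $p\theta$, where $p$ is the parton's transverse momentum. This allows a running coupling and an infrared cutoff. The magnified shower of a parton then has a law that depends only on its flavor and on $pr$. The jets to be tagged have $pr=p_T$.

In each harder jet, take the softer daughter of the widest splitting, with momentum $p$, and put $r=p_T/p$. Keep it if $r\le\theta/8$ and it has no splitting above $r/2$. Then normalize it, center it and dilate it by $1/r$.

A top decay has $p\theta\le p_T$ and never passes this selection, so the kept daughter is a quark or a gluon. By the Markov property in $\theta$, it has exactly the law of a quark or gluon jet at $p_T$. Two ranges of $z$ supply templates $R_1$ and $R_2$. If $\sigma>0$, they are linearly independent and so span $Q_q$ and $Q_g$. Part (ii) of the Lemma is unchanged, so $\delta(a^*)=0$.

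For fixed $\theta_*<c\theta_{\rm cd}$, Theorem 3 therefore again gives $\mathcal E\to\mathcal E_*$, with $N$ the smallest of the three sample sizes. Here $\sigma>0$ is a hypothesis, which can be checked on unlabeled data.

## V. Discussion and conclusion

In a scale-invariant shower, labels are asymptotically unnecessary for top tagging. Density alone does not suffice, because it counts resolved emissions and a decay is worth at most two of them. Comparing the sample with its magnified subjets gives the optimal decision and also measures the top fraction. Table I places this result among earlier methods.

| Method | Input beyond one unlabeled jet sample | Guarantee |
|---|---|---|
| DBSCAN [2] | Two parameters | Ceiling $(1+\Delta)/2$ (Theorem 2) |
| Ricci flow [2] | Two parameters | None given |
| Mixed samples [3, 4] | Samples of different composition | Asymptotically optimal |
| Sidebands, factorization [5, 6] | Interpolation or independence assumption | Asymptotically optimal |
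| Magnification | Self-similarity of the shower | Bayes optimal, with a finite-sample bound |

*Table I. Label-free taggers. Each guarantee holds under the assumptions of its method.*

These results have three limits.

- They are theorems about the shower of Sec. II and its extension in Sec. IV D. We have not run the tagger, and we do not claim that it exceeds 91.1% on the 4000 jets of Ref. [2]. Hadronization, the underlying event and detector resolution enter Eq. (13) through $\delta$, whose size remains to be measured.
- The DBSCAN ceiling is asymptotic, and it is proved for jets that are centered but not rotated. It gives no useful number at the kinematics of Ref. [2], where $\lambda\approx0.04$. Theorem 4 does not need a large boost.
- We have no separate ceiling for Ricci flow. We know only that, like every tagger, it cannot do better than the Bayes error.

The natural next step is to evaluate $\delta$ and $\sigma$ in a full simulation, since they control the excess error in Eq. (13).
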